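\documentclass[11pt,letterpaper]{amsart}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[letterpaper,margin=1in]{geometry}
\usepackage[hidelinks]{hyperref}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\Fp}{\mathbb{F}_p}
\newcommand{\Fpbar}{\overline{\mathbb{F}}_p}
\newcommand{\AG}{\mathrm{AG}}
\newcommand{\NS}{\mathcal{N}}

\title[Non-determined directions of polynomial graphs]
{A sharp linear bound for the non-determined directions of a polynomial graph}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 51E20; Secondary 11T06}
\keywords{Cylinder conjecture, directions, permutation polynomials,
power sums, Newton polygon}

\begin{document}

\begin{abstract}
By the recent solution of Ball's cylinder conjecture, $p$ non-determined
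directions force a set of $p^2$ points in $\AG(3,p)$ to be a cylinder.
We show that for the graph of a polynomial of total degree at most
$D\ge2$ it is enough to have $2D-2$ such directions, not all collinear,
whatever the odd prime $p$. More precisely, a graph with more than $2D-3$
non-determined directions has an equation $z=c_1(u)s+c_0(u)$ in suitable
coordinates. The number $2D-3$ is attained when $D=(p+1)/2$. We also
bound the number of non-determined directions of every non-cylindrical
graph by $p-\lceil(p-1)/(D-1)\rceil$. Both results extend to $\AG(n,p)$,
where the bounds are multiplied by $p^{n-3}$. The proof finds a nonzero
moment of the graph by means of the Newton polygon of its equation.
\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

Let $p$ be an odd prime, $n\ge3$, and let $S$ be a set of $p^{n-1}$ points
of $\AG(n,p)$. A \emph{direction} is a one-dimensional subspace of
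$\Fp^n$. It is \emph{determined} by $S$ if it is spanned by a difference
of two points of $S$, and $\NS_S$ denotes the set of the other directions.
We call $S$ a \emph{cylinder} if it consists of $p$ parallel flats of
dimension $n-2$. For $n=3$, Ball \cite{Ball08} conjectured that
$|\NS_S|\ge p$ forces $S$ to be a cylinder.

Once a non-determined direction is taken as the last coordinate axis, $S$
becomes the graph of a function $f\colon\Fp^{n-1}\to\Fp$. The graph has
\emph{degree at most $D$} if $f$ is given by a polynomial of total degree
at most $D$. It is \emph{ruled} if, after an invertible linear change of
the variables, the function $f$ has the form
\[
 f=c_0(u)+c_1(u)s_1+\cdots+c_{n-2}(u)s_{n-2}.
\]
The cylinders are the ruled graphs with $c_1,\dots,c_{n-2}$ constant, and
the directions of the other ruled graphs can be read off from the $c_i$
(Lemma~\ref{lem:ruled}).

Bartoli and Giannoni \cite[Theorem~1.1]{BG} proved Ball's conjecture for
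graphs of degree at most $D$ when $p>D^{9/2}$. Deng, Li and Zhang
\cite{DLZ} and Sziklai \cite{Sz} have since proved it in full. Our result
replaces the threshold $p$ by one that depends linearly on the degree and
not at all on $p$.

\begin{theorem}\label{thm:main}
Let $p$ be an odd prime, $n\ge3$ and $D\ge2$, and let
$S\subseteq\AG(n,p)$ be a graph of degree at most $D$.
\begin{enumerate}
\item[\textup{(a)}] If $S$ is not ruled, then
\[
 |\NS_S|\le(2D-3)\,p^{n-3}.
\]
\item[\textup{(b)}] If $S$ is not a cylinder, then
\[
 |\NS_S|\le\left(p-\left\lceil\frac{p-1}{D-1}\right\rceil\right)p^{n-3}.
\]
In case of equality, $S$ is invariant under the translations of a
subspace of dimension $n-3$.
\end{enumerate}
\end{theorem}

\begin{corollary}\label{cor:three}
Let $S\subseteq\AG(3,p)$ be a graph of degree at most $D$, where $D\ge2$,
and suppose that $|\NS_S|\ge2D-2$. Then either $S$ is a cylinder, or
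$f=c_1(u)s+c_0(u)$ with $c_1$ nonconstant and $\NS_S$ consists of
$p+1-|c_1(\Fp)|$ collinear directions.
\end{corollary}

In every dimension, (a) is attained for $D=(p+1)/2\ge3$ and (b) is
attained whenever $D-1$ divides $p-1$; see Theorem~\ref{thm:sharp}.

The closest earlier estimates are those of \cite[Theorem~7.2]{BG}, which
require $n=3$. In place of (a), that theorem assumes $p>D^4$ and gives a
bound which equals $(D-1)^2$ for even $D$ and grows at least cubically for
odd $D$. In place of (b), it assumes $p>D^{9/2}$ and gives
$p-\lfloor(p-1)/(D-1)\rfloor$.

The result of \cite{DLZ,Sz} is the following strong form of Ball's
conjecture. A subset of $\AG(3,p)$ is \emph{$p$-divisible} if it meets
each plane in a multiple of $p$ points.

\begin{theorem}[{\cite[Theorem~1.1]{DLZ}, \cite[Theorem~1.1]{Sz}}]
\label{thm:SC}
Every $p$-divisible set of $p^2$ points in $\AG(3,p)$ is a cylinder.
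\end{theorem}

Ball and Lavrauw \cite{BL06} had shown that $|\NS_S|\ge p$ implies
$p$-divisibility, so a non-cylinder in $\AG(3,p)$ has $|\NS_S|\le p-1$.
Fewer than $p$ directions do not imply divisibility, and (a) needs a
different argument. Both proofs of Theorem~\ref{thm:SC} are recent
preprints. We use that theorem only when $p<2D$. For $p>2D$, which
includes the whole range of \cite{BG}, our proof is self-contained.

For $D\ge p$ the bound in (b) is $(p-1)p^{n-3}$, and so this bound holds
for all non-cylinders. We do not claim that case of the inequality as
new, since it can also be obtained from Theorem~\ref{thm:SC},
\cite[Theorem~1.3]{Ball08} and the reduction theorem of Kurz and Mattheus
\cite{KM}. When $S$ is a cone, its non-determined directions are the
nuclei of its base. For cones, that bound and the reduction of its
equality case to $n=3$ go back to Blokhuis and Wilbrink \cite{BW} and
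Blokhuis and Mazzocca \cite{BM}. See \cite{DB14} for a survey of
direction problems.

Our proof works with the forms
\begin{equation}\label{eq:Mk}
 M_k(X,Y,Z)=\sum_{(x,y,z)\in S}(xX+yY+zZ)^k,\qquad 0\le k\le p-1 .
\end{equation}
Each non-determined direction gives a linear factor of $M_k$. This use
of power sums is standard \cite{LS,BL06}. We look for a $k$ such that
$M_k$ is nonzero and has room for only a few such factors. In one variable
this is the method of Wan, Mullen and Shiue \cite{WMS}. In two variables
one has to know which powers of a weighted leading form of $f$ lie outside
the ideal $(x^p,y^p)$. That question also underlies the $F$-pure threshold
\cite{MTW}, and the idea of treating it by a Wronskian, as in Mason's
theorem, is found in Monsky's work \cite{Monsky}. Neither the Weil bound
nor the classification of exceptional polynomials is needed.

Sections~\ref{sec:sections} and~\ref{sec:moments} collect the facts on
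sections and moments. Sections~\ref{sec:balanced} and~\ref{sec:dominant}
prove (a) for $n=3$ and $p>2D$. Section~\ref{sec:lift} passes to arbitrary
dimension, and Section~\ref{sec:proof} completes the proof and gives the
extremal examples.

\medskip\noindent\textbf{Conventions.}
The vertical direction is $m_0=\langle(0,\dots,0,1)\rangle$. A subspace is
a linear subspace and a flat is a coset of one. For a set $N$ of
directions and a subspace $U$, we write $N\cap U$ for the members of $N$
contained in $U$. A set is \emph{$K$-invariant} if it is a union of cosets
of the subspace $K$. With $0^0=1$, the sum $\sum_{x\in\Fp}x^\alpha$ is $-1$
if $\alpha$ is a positive multiple of $p-1$, and is $0$ otherwise.

\section{Sections and ruled graphs}\label{sec:sections}

Let $S\subseteq\AG(n,p)$ be a graph of degree at most $D$. A subspace $U$
is \emph{vertical} if it contains $m_0$. The sets $S\cap(P+U)$ are then
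the \emph{$U$-sections} of $S$. Each is a graph of degree at most $D$ in
the affine space $P+U$, and determines no direction of $\NS_S\cap U$.
The graph $S$ is ruled exactly when all its $H$-sections are flats for
some vertical hyperplane $H$.

\begin{lemma}\label{lem:ruled}
Let $S\subseteq\AG(n,p)$ be a graph.
\begin{enumerate}
\item[\textup{(i)}] If $S$ is a cylinder, then it is ruled.
\item[\textup{(ii)}] Let $H$ be a vertical hyperplane such that all
$H$-sections are flats. Then $S$ is a cylinder if and only if they are
parallel. If they are not, $\NS_S$ consists of the directions in $H$
which are parallel to none of them.
\item[\textup{(iii)}] If $S$ is $K$-invariant and $U$ is a vertical
complement of $K$, then $|\NS_S|=p^{\dim K}|\NS_{S\cap U}|$, where
$S\cap U$ is regarded as a graph in $U$.
\end{enumerate}
\end{lemma}

\begin{proof}
A cylinder is $K$-invariant for some $K$ of dimension $n-2$, and
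$m_0\not\subseteq K$. Its $(K+m_0)$-sections have $p^{n-2}$ points, so
they are cosets of $K$. This gives (i).

In (ii), parallel sections form a cylinder. Conversely, let $S$ be
$K$-invariant with $\dim K=n-2$. If $K\subseteq H$, the sections are
cosets of $K$, and otherwise they are translates of one another. Next, if
two sections $S',S''$ are not parallel, then $S'-S''$ is a full coset of
$H$ different from $H$. Thus every direction outside $H$ is determined.
A direction in $H$ is determined if and only if some section determines it.

In (iii), the directions in $K$ are determined. Any other direction is
determined by $S$ if and only if its projection along $K$ is determined by
$S\cap U$. Each direction of $U$ has $p^{\dim K}$ preimages.
\end{proof}

The following planar estimate is essentially that of \cite{WMS}. We
include the proof.

\begin{lemma}\label{lem:planar}
If $h\in\Fp[s]$ has degree $r$ with $2\le r<p$, then its graph in
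$\AG(2,p)$ has at most $r-1$ non-determined directions, the vertical one
included.
\end{lemma}

\begin{proof}
Write $p-1=lr+j$ with $0\le j<r$. Then $l\ge1$, and $j\le r-2$ because
$r\nmid p$. Put $\Theta(\lambda)=\sum_{s\in\Fp}(h(s)-\lambda s)^{l+j}$.
The polynomial $h^{l+j-i}s^i$ has degree $p-1-(i-j)(r-1)$, and
$l+j\le p-2$. Hence $\Theta$ has degree exactly $j$ in $\lambda$. If the
slope $\lambda$ is not determined, then $h(s)-\lambda s$ permutes $\Fp$,
so $\Theta(\lambda)=\sum_ss^{l+j}=0$.
\end{proof}

\section{Directions and moments}\label{sec:moments}

In Sections~\ref{sec:moments}--\ref{sec:dominant} we take $n=3$, and $S$
is the graph of $f\in\Fp[x,y]$. Its \emph{moments} are
\[
 \Sigma(i,j,l)=\sum_{x,y\in\Fp}x^iy^jf(x,y)^l .
\]
Only monomials divisible by $x^{p-1}y^{p-1}$ contribute to such a sum. For
$i+j+l=k\le p-1$, the coefficient of $X^iY^jZ^l$ in the form $M_k$ of
\eqref{eq:Mk} is $\Sigma(i,j,l)$ times a nonzero multinomial coefficient.

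\begin{lemma}\label{lem:divide}
For $k\le p-1$, the form $M_k$ is divisible by the product of the linear
forms $d_1X+d_2Y+d_3Z$, where $\langle(d_1,d_2,d_3)\rangle$ runs over
$\NS_S$. In particular, if $M_k\ne0$ and $Z^l\mid M_k$, then
$|\NS_S|\le1+k-l$.
\end{lemma}

\begin{proof}
Each line with a non-determined direction $\langle d\rangle$ contains
exactly one point of $S$. A nonzero linear function vanishing at $d$
therefore takes each value $p$ times on $S$. So $M_k$ vanishes at the
$p+1$ rational points of the projective line $d_1X+d_2Y+d_3Z=0$, and
hence on the whole line. Distinct directions give coprime linear forms,
and $m_0$ gives $Z$.
\end{proof}

\begin{proposition}\label{prop:nondivisible}
Let $\deg f\le D$, where $D\ge2$. If $S$ is not $p$-divisible, then
$|\NS_S|\le p-\lceil(p-1)/(D-1)\rceil$.
\end{proposition}

\begin{proof}
The number of points of $S$ on a plane $\varphi=0$ is congruent to
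$\sum_{P\in S}(1-\varphi(P)^{p-1})$ modulo $p$. Hence $M_k\ne0$ for some
$k\le p-1$. If $\Sigma(i,j,l)\ne0$ and $i+j+l=k$, then $i+j+lD\ge2p-2$, so
$l(D-1)\ge p-1$. Thus $Z^{\lceil(p-1)/(D-1)\rceil}$ divides $M_k$, and
Lemma~\ref{lem:divide} applies.
\end{proof}

Let $\nu$ be the number of directions in $\NS_S$ with $d_1\ne0$.

\begin{lemma}\label{lem:weights}
Give a triple $(i,j,l)$ the weight $\sigma i+j+\delta l$, where
$0\le\sigma<1\le\delta$. Suppose that $i+j+l\le p-1$, that
$\Sigma(i,j,l)\ne0$, and that all moments of smaller weight vanish. Then
$\nu\le i$.
\end{lemma}

\begin{proof}
Give $X,Y,Z$ the weights $\sigma,1,\delta$. The monomial $X^iY^jZ^l$
occurs in the part of lowest weight of $M_{i+j+l}$. Taking the part of
lowest weight is multiplicative, and it sends $d_1X+d_2Y+d_3Z$ to $d_1X$
when $d_1\ne0$. By Lemma~\ref{lem:divide}, the part of lowest weight of
$M_{i+j+l}$ is divisible by $X^\nu$.
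\end{proof}

We shall use twice the inequality
\begin{equation}\label{eq:elementary}
 2l(\delta-1)\ge(l+2)\delta-4\qquad(l\ge2,\ \delta\ge2),
\end{equation}
in which the two sides differ by $(l-2)(\delta-2)$.

\section{Leading forms without a dominant factor}\label{sec:balanced}

In this section and the next, $f$ has degree exactly $D\ge2$, its leading
form is $g$, and $p>2D$. A linear factor of $g$ over $\Fpbar$ is
\emph{dominant} if its multiplicity exceeds $D/2$.

\begin{proposition}\label{prop:balanced}
If $g$ has no dominant factor, then $|\NS_S|\le2D-3$.
\end{proposition}

\begin{proof}
Let $l$ be the largest integer with $g^l\notin(x^p,y^p)$. Then
$lD\le2p-2$, and $l\ge2$ because $2D<p$.

\emph{Step 1: $(l+2)D\ge2p+2$.} This is clear if $(l+1)D\ge2p$, so assume
$(l+1)D<2p$. The ideal $(x^p,y^p)$ is preserved by linear changes of
variables over $\Fpbar$. For this step we may therefore suppose that
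$\gamma(t)=g(t,1)$ has degree $D$. Since $g^{l+1}\in(x^p,y^p)$,
\[
 \gamma^{l+1}=A(t)\,t^p+B(t),\qquad
 \deg B\le\deg A=e:=(l+1)D-p<p .
\]
The polynomial
\[
 W=A'B-AB'=A'\gamma^{l+1}-A\,(\gamma^{l+1})'
\]
is divisible by $\gamma^l$. If $W=0$, then $B/A$ is a rational function of
$t^p$ of degree less than $p$, hence a constant $c$. Then
$\gamma^{l+1}=A\cdot(t^p+c)$ has a root of multiplicity at least $p$,
whereas its multiplicities are at most $(l+1)D/2<p$. So $W\ne0$. The
coefficient of $t^{2e-1}$ in $A'B-AB'$ is zero, and we obtain
$lD\le\deg W\le2e-2$. This is the asserted inequality.

\emph{Step 2: a nonzero form $M_k$.} Put $k=2p-2-l(D-1)$. By Step~1 and
\eqref{eq:elementary}, $k\le p-1$. If $i+j+l'=k$ and $l'<l$, then
$x^iy^jf^{l'}$ has degree less than $2p-2$, so $\Sigma(i,j,l')=0$. Hence
$Z^l\mid M_k$. By the choice of $l$, some monomial $x^{p-1-i}y^{p-1-j}$
with $i,j\ge0$ occurs in $g^l$. Here $i+j+l=k$, and the coefficient of
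this monomial is $\Sigma(i,j,l)$. Hence $M_k\ne0$. Lemma~\ref{lem:divide}
and Step~1 give
\[
 |\NS_S|\le1+k-l=2p-1-lD\le2D-3 .\qedhere
\]
\end{proof}

\section{Leading forms with a dominant factor}\label{sec:dominant}

Suppose now that $S$ is not ruled and that $g$ has a dominant factor.
This factor is unique, hence defined over $\Fp$, and we take it to be $x$.
Write
\[
 f=c(x)y^r+(\text{terms of lower degree in }y),\qquad c\ne0,\quad
 e=\deg c .
\]
Then $e+r\le D$. Also $r\ge2$ since $S$ is not ruled, and $r\le D-1$ since
$x\mid g$. We prove $\nu\le D-1$, distinguishing on which side of the
diagonal the vertex $(e,r)$ of the Newton polygon lies.

\begin{proposition}\label{prop:horizontal}
If $e\ge r$, then $\nu\le e-1$.
\end{proposition}

\begin{proof}
Suppose that $\nu\ge e$, and put
\[
 L=\left\lfloor\frac{p-1}r\right\rfloor,\qquad
 l_0=\left\lceil\frac{e-1}{r-1}\right\rceil\le\frac{e+r-3}{r-1}.
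\]
Summation over $y$ shows that $\Sigma(i,j,l)=0$ if $j+rl<p-1$, and that
$\Sigma(i,j,l)=-\sum_xx^ic(x)^l$ if $j+rl=p-1$. Let $0\le i<e$,
$l_0\le l\le L$ and $j=p-1-rl$. Then $i\le(r-1)l$, that is,
$i+j+l\le p-1$. As $i<\nu$, Lemma~\ref{lem:weights} with $\sigma=0$ and
$\delta=r$ forces $\sum_xx^ic(x)^l=0$. The polynomials $x^ic^{\,l-l_0}$
so obtained have all the degrees below $e(L+1-l_0)$. Therefore
\begin{equation}\label{eq:orthogonal}
 \sum_{x\in\Fp}c(x)^{l_0}R(x)=0\qquad
 \text{whenever }\deg R<e(L+1-l_0).
\end{equation}
Note that $L+1\ge p/r$ and $p>2(e+r)$.

If $e<2r$, then $l_0\le2$, so $el_0\le p-1$. Since $e(L+1)\ge p$, we may
take $R=x^{p-1-el_0}$ in \eqref{eq:orthogonal}. But then $c^{l_0}R$ has
degree exactly $p-1$, and its sum is not zero.

If $e\ge2r$, then
\[
 e(L+1-l_0)-p\ge\frac{2(e^2-r^2)}r-\frac{e(e+r-3)}{r-1}
 =\frac{(e-2r)\bigl((r-2)e+r(r-1)\bigr)}{r(r-1)}\ge0 .
\]
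So \eqref{eq:orthogonal} holds for every function $R$ on $\Fp$, and $c$
vanishes on $\Fp$. This is impossible because $c\ne0$ and $e<p$.
\end{proof}

For the other case we need to know that a power of a polynomial has no
long gaps. This follows from the classical first-order differential
equation which it satisfies.

\begin{lemma}\label{lem:gap}
Let $Q\in\Fpbar[t]$ have $\rho\ge1$ distinct roots, each of multiplicity
at most $m$. If $l\ge1$ and $lm<p$, then consecutive exponents occurring
in $Q^l$ differ by at most $\rho$.
\end{lemma}

\begin{proof}
Let $Q_0$ be the product of the distinct linear factors of $Q$, and put
$Q_1=lQ_0Q'/Q$, a polynomial of degree less than $\rho$. The operator
$\mathcal L(R)=Q_0R'-Q_1R$ annihilates $Q^l$. Suppose that $Q^l=A+B$,
where $A,B\ne0$, $\deg A=u$ and $t^{u+\rho+1}\mid B$. Then $\mathcal L(A)$
has degree less than $u+\rho$, while $\mathcal L(B)=-\mathcal L(A)$ is
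divisible by $t^{u+\rho}$. So $\mathcal L(A)=0$. This says that $A/Q^l$
has derivative zero, and is therefore a $p$-th power. As
$\deg A<\deg Q^l$, it has a pole at a root of $Q$. The order of that pole
is a multiple of $p$ and is at most $lm<p$, a contradiction.
\end{proof}

\begin{proposition}\label{prop:edge}
If $e<r$, then $\nu\le D-1$.
\end{proposition}

\begin{proof}
\emph{Step 1: an edge crossing the diagonal.} For $0<\sigma\le1$ give
$x,y$ the weights $\sigma,1$, and let $G_\sigma$ be the part of $f$ of
highest weight. Consider the set of $\sigma$ for which $G_\sigma$ contains
a monomial $x^\alpha y^\beta$ with $\alpha\ge\beta$, and the set for which
it contains one with $\alpha<\beta$. They are closed in $(0,1]$ and cover
it. Since $x$ is dominant, $\sigma=1$ belongs to the first set only.
Small $\sigma$ belong to the second, because $G_\sigma$ is then a multiple
of $x^ey^r$. Hence some $\sigma<1$ belongs to both.

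This $\sigma$ is rational, say $\sigma=q'/q$ in lowest terms, with
$q\ge2$. We can write
\[
 G:=G_\sigma=x^ay^b\,Q(y^{q'}/x^{q}),\qquad Q(0)\ne0,\quad
 \tau:=\deg Q\ge1 .
\]
The weight of $G$ is $\delta=\sigma a+b\ge r\ge2$. The largest
$x$-exponent in $G$ is $a$, and the smallest is $a'=a-q\tau\ge0$. The
choice of $\sigma$ gives $a\ge b$ and $(1+\sigma)a'<\delta$. Let $\rho$ be
the number of distinct roots of $Q$ and $m$ their largest multiplicity.
Then
\begin{equation}\label{eq:edge-data}
 m+\rho-1\le\tau,\qquad q\tau\le a\le D<p/2,\qquad q'\tau\le\delta .
\end{equation}
By Lemma~\ref{lem:gap}, if $lm<p$ then consecutive $x$-exponents of $G^l$
differ by at most $q\rho\le a$.

\emph{Step 2: the choice of a moment.} Call $l$ \emph{admissible} if
$lm<p$ and $G^l$ contains a monomial $x^\alpha y^\beta$ with
\[
 p-a\le\alpha\le p-1,\qquad\beta\le p-1 .
\]
The integer $\lfloor(p-1)/a\rfloor\ge2$ is admissible, as the
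corresponding power of $x^ay^b$ shows. Let $l$ be the largest admissible
integer, so that $l\ge2$ and $(l+1)a\ge p$. Along $G^l$ the exponent
$\beta$ decreases as $\alpha$ increases. We may thus take $\alpha$ to be
the largest $x$-exponent of $G^l$ below $p$.

Put $i=p-1-\alpha$ and $j=p-1-\beta$. The polynomial $x^iy^jf^l$ has
weighted degree $\sigma i+j+\delta l=(1+\sigma)(p-1)$. Hence
$\Sigma(i,j,l)$ is the coefficient of $x^\alpha y^\beta$ in $G^l$, which
is nonzero, and all moments of smaller weight vanish. If $i+j+l\le p-1$,
Lemma~\ref{lem:weights} gives $\nu\le i\le a-1\le D-1$. Since
$\beta=l\delta-\sigma\alpha$, it remains to prove that the integer
$\alpha+\beta-l$ satisfies
\begin{equation}\label{eq:goal}
 \alpha+\beta-l=l(\delta-1)+(1-\sigma)\alpha>p-2 .
\end{equation}

\emph{Step 3: the case $(l+2)\delta\ge(1+\sigma)p$.} By
\eqref{eq:elementary}, $l(\delta-1)\ge(1+\sigma)p/2-2$. Also
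$\alpha\ge p-a>p/2$. These two inequalities give \eqref{eq:goal}.

\emph{Step 4: the case $(l+2)\delta<(1+\sigma)p$.} We first show that
$(l+1)m\ge p$. Suppose not. The extreme $x$-exponents of $G^{l+1}$ are
$(l+1)a\ge p$ and $(l+1)a'<(l+1)\delta/(1+\sigma)<p$. By Step~1, $G^{l+1}$
contains a monomial with $x$-exponent in $[p-a,p-1]$. Its $y$-exponent is
at most
\[
 (l+1)\delta-\sigma(p-a)\le(l+2)\delta-\sigma p<p .
\]
So $l+1$ is admissible, contrary to the choice of $l$.

It follows that $\delta<(1+\sigma)m<2m$. As $\delta\ge2$ and
$\delta\ge q'm$, we get $m\ge2$ and $q'=1$, so $\sigma=1/q$. Since
$2\le m<p$ and $p$ is prime, $p\le(l+1)m-1$. From $p>2a\ge2qm$ we get
$l\ge2q$. Moreover $la\ge2lm\ge p$, so $G^l$ has an $x$-exponent at least
$p$, and Step~1 gives $\alpha\ge p-q\rho$. Using $\delta\ge m+\rho-1$,
from \eqref{eq:edge-data}, we find
\begin{align*}
 l(\delta-1)+(1-\sigma)\alpha-(p-2)
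 &\ge l(m-1)+(l-q+1)(\rho-1)-\frac pq-q+3\\
 &\ge l\Bigl(m-1-\frac mq\Bigr)-\frac{m-1}q-q+3\\
 &\ge(m-1)\Bigl(2q-2-\frac1q\Bigr)-q+1\\
 &\ge q-1-\frac1q>0 .
\end{align*}
The third line uses $l\ge2q$ and $m-1-m/q\ge0$. This proves
\eqref{eq:goal}.
\end{proof}

\begin{theorem}\label{thm:three}
Let $D\ge2$ and $p>2D$. A graph $S\subseteq\AG(3,p)$ of degree at most $D$
which is not ruled satisfies $|\NS_S|\le2D-3$.
\end{theorem}

\begin{proof}
A plane is ruled, so we may assume that $\deg f=D$. By
Proposition~\ref{prop:balanced} we may also assume that $x$ is a dominant
factor of $g$. Choose $x_0\in\Fp$ with $c(x_0)\ne0$.
Lemma~\ref{lem:planar}, applied to $f(x_0,y)$, shows that at most
$r-1\le D-2$ directions of $\NS_S$ have $d_1=0$. By
Propositions~\ref{prop:horizontal} and~\ref{prop:edge}, at most $D-1$ have
$d_1\ne0$.
\end{proof}

\section{From dimension three to arbitrary dimension}\label{sec:lift}

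The next proposition makes no assumption on the degree.

\begin{proposition}\label{prop:lift}
Let $n\ge3$ and let $S\subseteq\AG(n,p)$ be a graph which is not a
cylinder. Let $m_0\in N\subseteq\NS_S$, and let $T$ be an integer with
$1\le T\le p$. Suppose that $|N\cap U|\le T$ for every vertical subspace
$U$ of dimension three for which some $U$-section is not a cylinder. Then
\[
 |N|\le Tp^{n-3}.
\]
If equality holds, $S$ is invariant under a subspace of dimension $n-3$.
\end{proposition}

\begin{proof}
We use induction on $n$. The case $n=3$ is the hypothesis, so let $n\ge4$.

\emph{Step 1: averaging over hyperplanes.} Suppose that for every vertical
hyperplane $H$ some $H$-section is not a cylinder. Induction, applied to
that section and to $N\cap H$, gives $|N\cap H|\le Tp^{n-4}$. Put
$\theta=(p^{n-2}-1)/(p-1)$. There are $p\theta+1$ vertical hyperplanes,
and each direction other than $m_0$ lies in $\theta$ of them. Thus
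\[
 (|N|-1)\,\theta\le(p\theta+1)(Tp^{n-4}-1).
\]
As $Tp^{n-4}\le\theta$, this yields $|N|\le Tp^{n-3}-p+1<Tp^{n-3}$. We may
therefore fix a vertical hyperplane $H$ all of whose sections are
cylinders.

\emph{Step 2: the directions in $H$.} Let $K\subseteq H$ be any subspace
of dimension $n-3$ under which some $H$-section is invariant. Then
$N\cap K=\varnothing$. The subspace $K+m_0$ contains $p^{n-3}$ directions
outside $K$. There are $p^{n-3}$ vertical complements of $K$ in $H$, and
each direction of $H$ outside $K+m_0$ lies in exactly one of them. Choose
such a complement $\Lambda$ for which $j=|N\cap\Lambda|$ is largest. Then
$\dim\Lambda=2$ and
\begin{equation}\label{eq:inH}
 |N\cap H|\le p^{n-3}+(j-1)p^{n-3}=jp^{n-3}.
\end{equation}
If equality holds, no direction of $K+m_0$ outside $K$ is determined.
Every $(K+m_0)$-section is then a coset of $K$, and $S$ is $K$-invariant.
Hence both assertions follow once we show, for one choice of $K$, that
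\begin{equation}\label{eq:outH}
 |N|-|N\cap H|\le(T-j)p^{n-3}.
\end{equation}

\emph{Step 3: all $H$-sections are flats.} By Lemma~\ref{lem:ruled}(ii),
two sections $S',S''$ are not parallel, and $N=N\cap H$. Let $K$ be the
intersection of their direction spaces, and take a three-dimensional
subspace $U\supset\Lambda$ not contained in $H$. The $\Lambda$-sections of
$S\cap U$ are lines. Those lying in $S'$ and $S''$ are not parallel,
because $K\cap\Lambda=0$. By Lemma~\ref{lem:ruled}(ii), $S\cap U$ is not a
cylinder. So $j\le T$, and \eqref{eq:outH} holds.

\emph{Step 4: some $H$-section is not a flat.} After a translation, this
section is $S\cap H$. It is a cylinder in $H$, so it is $K$-invariant for
some $K$ of dimension $n-3$. Thus $S\cap H=\Gamma+K$, where
$\Gamma=S\cap\Lambda$ has $p$ points and is not a line. In particular, no
nonzero translation preserves $\Gamma$.

Each direction outside $H$ lies in exactly one of the $p^{n-3}$
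three-dimensional subspaces $U\supset\Lambda$ not contained in $H$. If
they all satisfy $|N\cap U|\le T$, then \eqref{eq:outH} holds. Otherwise
one of them, say $U=\Lambda+\langle v\rangle$, has only cylinders as
sections. For $w\in K$, the cylinder $S\cap(w+U)$ meets $w+\Lambda$ in
$w+\Gamma$. The direction of its lines is therefore not in $\Lambda$, and
is spanned by $v+\phi(w)$ for some $\phi(w)\in\Lambda$. Consequently
\begin{equation}\label{eq:slices}
 S\cap(xv+w+\Lambda)=xv+w+x\phi(w)+\Gamma\qquad(x\in\Fp,\ w\in K).
\end{equation}
The section $S\cap(v+H)$ is invariant under a subspace $K'\subseteq H$ of
dimension $n-3$, and $K'\cap\Lambda=0$ by \eqref{eq:slices}. So
$K'=\{w+\psi(w):w\in K\}$ for a linear map $\psi\colon K\to\Lambda$, and
\eqref{eq:slices} gives $\phi=\phi(0)+\psi$. If $\psi=0$, then $S$ is
invariant under $K+\langle v+\phi(0)\rangle$ and is a cylinder. Hence
$\psi(w_0)\ne0$ for some $w_0\in K$.

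We claim that $N=N\cap H$. Suppose that $d=v+\omega+\gamma$, with
$\omega\in K$ and $\gamma\in\Lambda$, spans a non-determined direction.
For $x\ne0$ and $w\in K$, the translate by $xd$ of the subset
$w-x\omega+\Gamma$ of $S$ is disjoint from $S$. By \eqref{eq:slices}, this
means that $x(\phi(w)-\gamma)\notin\Gamma-\Gamma$. So $\phi(w)-\gamma$ is
nonzero and spans a direction not determined by $\Gamma$. As $w$ runs over
$\langle w_0\rangle$, these vectors fill an affine line of $\Lambda$
missing the origin, and they span $p$ different directions. Then $\Gamma$
determines only one direction and is a line, a contradiction.

Finally let $U'=\Lambda+\langle v+w_0\rangle$. By \eqref{eq:slices}, the
$\Lambda$-sections of $S\cap U'$ are
\[
 x\bigl(v+w_0+\phi(0)\bigr)+x^2\psi(w_0)+\Gamma\qquad(x\in\Fp).
\]
If $S\cap U'$ were a cylinder, its lines would be transversal to
$\Lambda$, and the translation vector displayed here would be linear in
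$x$. This is false since $p$ is odd. Hence $j\le|N\cap U'|\le T$, and
\eqref{eq:outH} holds.
\end{proof}

\section{Proof of the main result}\label{sec:proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Put $T_0=p-\lceil(p-1)/(D-1)\rceil$, so that $1\le T_0\le p-1$.

\emph{Part} (b). By Proposition~\ref{prop:lift}, with $N=\NS_S$ and
$T=T_0$, it suffices to prove the inequality for $n=3$. If $p<2D$, we use
Theorem~\ref{thm:SC}: the set $S$ is not $p$-divisible, and
Proposition~\ref{prop:nondivisible} applies.

Let $p>2D$. If $S$ is not ruled, Theorem~\ref{thm:three} gives
$|\NS_S|\le2D-3$. This is at most $T_0$, because
\[
 (D-1)(p+3-2D)-(p-1)=(D-2)(p+1-2D)\ge0 .
\]
If $S$ is ruled, then $f=c_1(u)s+c_0(u)$ with $c_1$ a nonconstant
function. Modulo $p$, the number of points of $S$ on the plane
$z=c_1(0)s$ is the number of $u$ with $c_1(u)\ne c_1(0)$, which lies
between $1$ and $p-1$. So Proposition~\ref{prop:nondivisible} applies
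again.

\emph{Part} (a). By Lemma~\ref{lem:ruled}(i), $S$ is not a cylinder. If
$p=2D-1$ then $T_0=2D-3$, and if $p\le2D-3$ then $T_0<2D-3$. In these
cases (a) follows from (b). Let $p>2D$. We use induction on $n$, starting
from Theorem~\ref{thm:three}, and assume $n\ge4$.

Suppose first that for every vertical subspace $\Lambda$ of dimension two
some $\Lambda$-section is not a line. Then $|\NS_S\cap\Lambda|\le D-1$ for
all such $\Lambda$, by Lemma~\ref{lem:planar}. Let $U$ be a vertical
subspace of dimension three with a section $S'$ which is not a cylinder.
If $S'$ is not ruled, then $|\NS_S\cap U|\le2D-3$ by
Theorem~\ref{thm:three}. If $S'$ is ruled, then $\NS_S\cap U$ lies in a
single $\Lambda$ by Lemma~\ref{lem:ruled}(ii), so it has at most
$D-1\le2D-3$ elements. Proposition~\ref{prop:lift} with $T=2D-3$ gives the
result.

Otherwise, in suitable coordinates, $f=c_1(u)s+c_0(u)$ with
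$u\in\Fp^{n-2}$ and $s\in\Fp$. If $c_1$ is constant, then $S$ is invariant
under $\langle(0,1,c_1)\rangle$. The graph of $c_0$ is not ruled, since
$S$ is not. The result follows by induction and
Lemma~\ref{lem:ruled}(iii).

If $c_1$ is not constant, its periods form a proper subspace of
$\Fp^{n-2}$. Let $\omega$ not be a period, and choose $u$ with
$c_1(u+\omega)\ne c_1(u)$. For any $s_0$, the difference
$f(u+\omega,s+s_0)-f(u,s)$ is a nonconstant affine function of $s$, so
every direction $\langle(\omega,s_0,\lambda)\rangle$ is determined. (For
$n=3$ this observation is in \cite[Proposition~4.3]{BG}.) Thus $\NS_S$
lies in a vertical hyperplane $H$. As $S$ is not ruled, some $H$-section
$S'$ is not a flat, and $|\NS_S|\le|\NS_{S'}|$. If $S'$ is not a cylinder,
then $|\NS_{S'}|<p^{n-3}$ by (b). If it is a cylinder, then
$|\NS_{S'}|\le(D-1)p^{n-3}$ by Lemmas~\ref{lem:ruled}(iii)
and~\ref{lem:planar}. Both bounds are at most $(2D-3)p^{n-3}$.
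\end{proof}

Corollary~\ref{cor:three} follows from Theorem~\ref{thm:main}(a) and
Lemma~\ref{lem:ruled}(ii). We turn to sharpness. For $n=3$ and $D<p$, the
second example below is that of \cite[Theorem~7.4]{BG}.

\begin{theorem}\label{thm:sharp}
Let $n\ge3$.
\begin{enumerate}
\item[\textup{(i)}] Let $p\ge5$, and suppose that $D=(p+1)/2$, or that
$D=3$ and $p\equiv2\pmod3$. Then the graph of $x_1^D+x_2^D$ in $\AG(n,p)$
is not ruled and attains the bound in Theorem~\ref{thm:main}\textup{(a)}.
\item[\textup{(ii)}] If $D-1$ divides $p-1$, then the graph of
$x_1^{D-1}x_2$ in $\AG(n,p)$ is not a cylinder and attains the bound in
Theorem~\ref{thm:main}\textup{(b)}.
\end{enumerate}
\end{theorem}

\begin{proof}
By Lemma~\ref{lem:ruled}(iii), the directions need only be counted for
$n=3$.

(i) If the graph were ruled, $f$ would be affine on all lines parallel to
some nonzero vector $v=(v_1,v_2,0,\dots,0)$. But $3\le D<p$, and the
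coefficient of $s^2$ in $f(x+sv)$ is
$\binom D2(v_1^2x_1^{D-2}+v_2^2x_2^{D-2})$, which is nonzero for some $x$.

There are $D-2$ values of $\lambda$ for which $s^D-\lambda s$ permutes
$\Fp$. For $D=3$ and $p\equiv2\pmod3$, take $\lambda=0$. For $D=(p+1)/2$
this is the classical example of \cite{LS}: the map multiplies squares by
$1-\lambda$ and nonsquares by $-1-\lambda$, so it is a permutation when
$\lambda^2-1$ is a nonzero square, which happens for $(p-3)/2$ values.
Each such $\lambda$ gives the non-determined directions
$\langle(1,0,\lambda)\rangle$ and $\langle(0,1,\lambda)\rangle$. With
$m_0$, these are $2D-3$ directions.

(ii) The function $x_1^{D-1}$ takes $1+(p-1)/(D-1)$ values. Apply
Lemma~\ref{lem:ruled}(ii).
\end{proof}

Following \cite[Section~8]{BG}, let $M_D(p)$ be the largest value of
$|\NS_S|$ for a non-cylindrical graph of degree exactly $D$ in $\AG(3,p)$.
Its determination is a problem in one variable as soon as $p$ exceeds a
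linear function of $D$.

\begin{corollary}\label{cor:extremal}
If $D\ge3$ and $p\ge4D-7$, then
\[
 M_D(p)=p+1-\min\{\,|c(\Fp)|:c\in\Fp[x],\ 1\le\deg c\le D-1\,\}.
\]
\end{corollary}

\begin{proof}
The graphs of $c(x)y+x^D$ show that $M_D(p)$ is at least the right-hand
side. No ruled non-cylindrical graph exceeds it, since
$c_1(u)=f(u,1)-f(u,0)$ has degree at most $D-1$. Taking $c=x^2$ shows that
the right-hand side is at least $(p+1)/2\ge2D-3$. By
Theorem~\ref{thm:main}(a), no other graph exceeds it either.
\end{proof}

\section{Concluding remarks and open problems}\label{sec:open}

Bartoli and Giannoni \cite[Section~8]{BG} ask how many projective lines
through $m_0$, apart from those given by roots of the leading form, can
contain a further non-determined direction of a non-cylindrical graph in
$\AG(3,p)$. For odd $D$ their bound is at least $(D-1)^2+1$, and it
requires $p>D^4$. Corollary~\ref{cor:three} gives $2D-4$ for all $D\ge3$
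and all odd $p$. The examples of Theorem~\ref{thm:sharp}(i) with $D>3$
have $p=2D-1$. We do not know whether $2D-3$ can be replaced by an
absolute constant when $p$ is sufficiently large in terms of $D$.

A second problem is to classify the non-cylinders of arbitrary degree with
exactly $(p-1)p^{n-3}$ non-determined directions.
Theorem~\ref{thm:main}(b) reduces it to $n=3$, and shows that every graph
representation of such a set has degree at least $p$. We do not solve the
remaining case. It includes, through cones, the classification of the sets
of $p+1$ points in the projective plane with $p-1$ nuclei \cite{BW,BM}.

\end{document}
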